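# The reach of local cancellation in large-$N_c$ $\pi\pi$ scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sannino and Schechter proposed that the growth of the large-$N_c$ $\pi\pi$ amplitude is cancelled locally in energy, each group of resonances being repaired by the next. We prove a quantitative form of this proposal from crossing, positivity and a once-subtracted dispersion relation. If the $\rho$ coupling parameter $k$ exceeds $4/3$, a meson of spin at least two must appear below a mass given in closed form. The largest $k$ compatible with having no such meson below mass $M$ exceeds $4/3$ by a term of exact order $(m_\rho^2/M^2)\ln(M^2/m_\rho^2)$. The same sum rules fix the shape of the allowed region of four-derivative couplings at the "kink" of the large-$N_c$ pion bootstrap. There is no corner there: at distance $\delta$ from this point the boundary departs from a straight line by an amount of exact order $\delta^2/\ln(1/\delta)$. Explicit amplitudes show that both rates are optimal.

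## 1. Introduction

At leading order in $1/N_c$, pion scattering is a sum of tree diagrams over infinitely many mesons [1]. Such a sum is useful only if a few mesons control each range of energy. Sannino and Schechter [2] noticed that chirally invariant $\rho$ exchange multiplies the linear growth of the current algebra amplitude by $1-3k/4$, where
$$k=g_{\rho\pi\pi}^2F_\pi^2/m_\rho^2\approx2 .$$
The $\rho$ therefore overcompensates. They suggested that the next resonances arrive in time to correct this, and tested this *local cancellation* in a model with the measured spectrum.

The question now belongs to the positivity bootstrap. Albert and Rastelli [3] bounded the $\rho$ coupling numerically as a function of the gap above the $\rho$, and found a plateau near $k=2$. They also found a kink in the boundary of the allowed four-derivative couplings. Fernandez, Pomarol, Riva and Sciotti [4] showed that the numerical bounds converge very slowly there. Using a moment problem, they placed the kink at the theory of a single vector meson completed at infinite mass, which has $k=4/3$. Later work has treated spin-two exchange [5], coupling-independent constraints on masses and spins [6], and numerical constructions that fill most of the allowed region [7].

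The limiting value $4/3$ is thus known. To our knowledge, no bound on the mass of the first higher-spin meson has been given that holds for every $k>4/3$. Nor has the shape of the boundary next to the kink been determined. We obtain both, with upper and lower bounds of matching order.

Section 2 states the assumptions and derives the sum rules. Section 3 locates the next resonances (Theorem 1). Section 4 treats the four-derivative terms (Theorem 2). Section 5 contains a summary and the questions left open. The appendices collect some facts about Legendre functions and complete one construction.

## 2. Sum rules beyond $\rho$ exchange

### 2.1 Assumptions

We take massless pions and set $m_\rho=1$. With $F_\pi\approx132$ MeV as in [2], write
$$F_\pi^2A(s,t,u)=\mathcal M(s,t)+\mathcal M(s,u)-\mathcal M(t,u),$$
$$\mathcal M(s,u)=\mathcal M(u,s)=s+u+g_2(s^2+u^2)+g_2'\,su+\cdots. \tag{2.1}$$
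Here $g_2,g_2'$ are the $\tilde g_2,\tilde g_2'$ of [3]. The standard large-$N_c$ assumptions [3,4] are positive residues, no $t$-channel poles in $\mathcal M(s,u)$, and $\mathcal M/s\to0$ at fixed $u$. They give
$$\mathcal M(s,u)-\mathcal M(0,u)=\int d\nu(\sigma,J)\,\frac{s\sigma}{\sigma-s}\,P_J\!\left(1+\frac{2u}{\sigma}\right), \tag{2.2}$$
where $\nu$ is a positive measure on squared masses $\sigma\ge1$ and spins $J\geq 0$.

Write $P_J(1+2x)=\sum_lp_l(J)x^l$, so that $p_l\ge0$, $p_0=1$ and $p_1=L\equiv J(J+1)$. For $n\ge1$ the coefficient of $s^nu^l$ in (2.2) is
$$c_{n,l}=\int d\nu\;p_l(J)\,\sigma^{1-n-l}.$$
We call $\nu$ *admissible* if these moments are finite and
$$c_{1,0}=\int d\nu=1,\qquad c_{n,l}=c_{l,n}\quad(n,l\ge1). \tag{2.3}$$
Then $g_2=c_{2,0}$ and $g_2'=c_{1,1}$.

Our exclusion bounds use only (2.3). Reference [3] also assumes $\mathcal M/s\to0$ at fixed $t$, and our examples satisfy that condition as well.

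In this notation the current algebra plus $\rho$ amplitude of [2] is
$$\Big(1-\frac{3k}4\Big)(s+u)+\frac k4\,\mathcal M_0,\qquad \mathcal M_0=2(s+u)+\frac{s(1+2u)}{1-s}+\frac{u(1+2s)}{1-u}. \tag{2.4}$$
Its pole shows that the $\rho$ has weight $k/4$ in $\nu$.

### 2.2 A sum rule on hyperbolas

**Lemma.** For every admissible $\nu$ and every $\lambda\ge0$,
$$S(\lambda)\equiv\int d\nu\,(1+2z)\,P_J\!\left(\frac{1-z}{1+z}\right)=1+\lambda(2g_2-g_2'),\qquad z=\frac\lambda\sigma . \tag{2.5}$$

This is the sum rule of a dispersion relation on the hyperbola $su+\lambda(s+u)=0$, a type of relation developed in [8]. We need it for arbitrarily large $\lambda$, so we derive it from (2.3) with no assumption about large momentum transfer.

*Proof.* Crossing gives $c_{1,l}=c_{l,1}\le g_2'$ for $l\ge1$. Therefore
$$\int d\nu\,P_J(1+2u/\sigma)=\sum_l c_{1,l}u^l<\infty\qquad(0\le u<1). \tag{2.6}$$

For $|\lambda|<1/2$, expand $(1+2z)\sum_lp_l(-z)^l(1+z)^{-l}$ in powers of $z$. The sum of absolute values is at most $2P_J(1+2u/\sigma)$ with $u=|\lambda|/(1-|\lambda|)<1$. We may thus integrate term by term.

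The orders $\lambda^0$ and $\lambda^1$ give the right side of (2.5). For $n\ge2$ the coefficient of $\lambda^n$ is
$$(-1)^n\sum_{l=1}^n\left[\binom{n-2}{l-2}-\binom{n-2}{l-1}\right]c_{n+1-l,\,l}.$$
Under $l\to n+1-l$ the bracket is odd and the moment is even, so the sum vanishes.

To continue in $\lambda$, put $\lambda=\kappa^2$ and $(1-z)/(1+z)=\cos\theta$, so that $e^{i\theta}=(\sqrt\sigma+i\kappa)/(\sqrt\sigma-i\kappa)$. In the strip $|{\rm Im}\,\kappa|<1/2$,
$$\cosh{\rm Im}\,\theta\le\frac{\sigma+1/4}{\sigma-1/4}\le1+\frac{2}{3\sigma}.$$
The cosine series of $P_J(\cos\theta)$ has nonnegative coefficients, so $|P_J(\cos\theta)|\le P_J(\cosh{\rm Im}\,\theta)$. By (2.6) with $u=1/3$, $S(\kappa^2)$ is holomorphic in the strip. The identity therefore extends to all real $\kappa$. ∎

Divide (2.5) by $\lambda$ and let $\lambda\to\infty$. Dominated convergence gives
$$\Delta\equiv4g_2-g_2'=4\int_{J\ \rm even}\frac{d\nu}\sigma,\qquad g_2'=4\int_{J\ \rm odd}\frac{d\nu}\sigma . \tag{2.7}$$
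In [3,4] this relation comes from the separate fixed-$t$ assumption. Here it follows from (2.3).

### 2.3 Two averages

Following the idea of smearing sum rules [9], we average (2.5) with $\varphi(\lambda)=2\Lambda^2/(\Lambda+\lambda)^3$. This has unit integral on $(0,\infty)$ and first moment $\Lambda$. Put $r=\sigma/\Lambda$ and $v=z/(1+z)$. Adding $2\Lambda g_2$ to both sides gives
$$1+\Lambda\Delta=\int d\nu\;T_J(r),\qquad T_J=\frac2r+B_J, \tag{2.8}$$
where
$$B_J(r)=\int_0^1W(v)P_J(1-2v)\,dv,\qquad W=\frac{2r(1+v)}{[1+(r-1)v]^3}. \tag{2.9}$$

Next average with $\psi=(1-\Lambda\partial_\Lambda)\varphi=2\Lambda^2(2\Lambda-\lambda)/(\Lambda+\lambda)^4$. This has unit integral and zero first moment, so the four-derivative couplings drop out:
$$1=\int d\nu\;U_J(r),\qquad U_J=\partial_r(rB_J)=\partial_r(rT_J). \tag{2.10}$$
Both averages converge absolutely, because $|P_J|\le1$ and $|\psi|\le2\varphi$. The same facts give
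$$|U_J(r)|\le2+4/r . \tag{2.11}$$

For scalars $U_0=1$. For vectors,
$$T_1(r)=\int_0^\infty\frac{2\,dx}{(1+x)^3}\,\frac{r+3x}{r+x}=3+\frac{4r\ln r}{(1-r)^3}+\frac{2r(3-r)}{(1-r)^2}, \tag{2.12}$$
$$U_1(r)=1+\int_0^\infty\frac{4x^2\,dx}{(1+x)^3(r+x)^2}=3+\frac{4r(2+r)\ln r}{(1-r)^4}+\frac{2r(8-3r+r^2)}{(1-r)^3}. \tag{2.13}$$
Thus $U_1$ decreases from 3 to 1, $rT_1$ is increasing, and $T_1(1)=5/3$. At small $r$,
$$T_1=3-4r\ln(1/r)+O(r),\qquad U_1=3-8r\ln(1/r)+O(r). \tag{2.14}$$

For general $J$ and $r>1$, put $y=1/(r-1)$ and let $q=q_J(y)$ be the Legendre function (A.1). Partial fractions in (2.9) give $B_J=y^2(1+y)[(1-y)q''-2q']$. Eliminate $q''$ with (A.2) and use $\partial_r=-y^2\partial_y$:
$$rB_J=(1-y^2)Lq-(1+y)(1+3y)q',$$
$$U_J=y(1+y)\Big[(1+2y)Lq-\big(1+Ly(1-y)\big)q'\Big]. \tag{2.15}$$
Since $q>0$ and $q'<0$, every term is nonnegative when $y\le1$. Hence
$$B_J(r)>0\quad\text{and}\quad U_J(r)>0\qquad\text{for all }J\text{ and all }r\ge2 . \tag{2.16}$$

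## 3. The position of the next resonances

For $\mu=M^2/m_\rho^2>1$, let $k_{\max}(\mu)$ be the supremum of $k$ over admissible spectra with no state of spin $J\ge2$ at $\sigma<\mu$. Scalars and further vectors are unrestricted.

**Theorem 1.** For every $\mu>1$,
$$\frac{4}{3-(0.69\ln\mu+1.71)/\mu}\;\le\;k_{\max}(\mu)\;\le\;\frac4{U_1(2/\mu)} . \tag{3.1}$$
In particular, as $\mu\to\infty$,
$$\big(0.30+o(1)\big)\frac{\ln\mu}\mu\;\le\;k_{\max}(\mu)-\frac43\;\le\;\Big(\frac{64}9+o(1)\Big)\frac{\ln\mu}{\mu}. \tag{3.2}$$

Every $k>4/3$ therefore forces a higher-spin meson below an explicit mass. As $x=1/(k-4/3)$ grows, this meson can be postponed to $\mu$ of order $x\ln x$, and no further. For $k=2$, the value $U_1(0.15)=2.01\ldots$ places it below $3.7\,m_\rho$.

Equation (3.2) follows from (3.1) and (2.14). We prove the two sides of (3.1) in turn.

### 3.1 The upper bound

Use (2.10) with $\Lambda=\mu/2$, for any admissible spectrum. The contributions are as follows.

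- The $\rho$ gives $(k/4)U_1(2/\mu)$, and other vectors contribute positively.
- The scalars give their total weight $w_S$.
- States with $\sigma\ge\mu$ have $r\ge2$, and contribute positively by (2.16).
- The remaining states have $U_J\ge-8/r=-4\mu/\sigma$ by (2.11).

Consequently
$$\frac k4\,U_1(2/\mu)+w_S\;\le\;1+4\mu\int_{J\ge2,\ \sigma<\mu}\frac{d\nu}\sigma . \tag{3.3}$$
If there are no higher spins below $\mu$, this gives the upper bound in (3.1).

Equation (3.3) says more than that a higher-spin meson exists. It bounds from below the total coupling that such mesons must carry below $\mu$.

Scalars cannot substitute for them, and this includes scalars lighter than the $\rho$. A scalar contributes to no $c_{n,l}$ with $l\ge1$. Deleting it and renormalizing $\nu$ preserves crossing and increases $k$.

### 3.2 Amplitudes with four mass levels

We build on the $su$-pole amplitudes and scalar subtractions of [3,4,10]. For squared masses $\sigma_i$ and a symmetric matrix $C_{ij}$, let
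$$\mathcal M=\sum_{i,j}C_{ij}\left[\frac{su}{(\sigma_i-s)(\sigma_j-u)}+h\Big(\frac{\sigma_j}{\sigma_i}\Big)\Big(\frac s{\sigma_i-s}+\frac u{\sigma_i-u}\Big)\right], \tag{3.4}$$
with $h(y)=1-y\ln(1+1/y)$. This amplitude is symmetric and vanishes at the origin. It is bounded as $s\to\infty$, both at fixed $u$ and at fixed $t$.

The terms containing $h$ remove all scalars. By (A.1) the other weights are
$$\nu_{i,J}=\frac{2J+1}{\sigma_i^2}\sum_jC_{ij}\,\sigma_j\,q_J(\sigma_j/\sigma_i),\qquad J\ge1. \tag{3.5}$$
The low energy coefficients are
$$c_{n,0}=\sum_{i,j}\frac{C_{ij}\,h(\sigma_j/\sigma_i)}{\sigma_i^{n}},\qquad c_{1,1}=\sum_{i,j}\frac{C_{ij}}{\sigma_i\sigma_j}. \tag{3.6}$$
If all weights are nonnegative, division by $c_{1,0}$ gives an admissible spectrum.

Choose $m>1$, $\beta>1$ and $H\ge4\beta m$, and put $\ell=\ln m/\ln\beta$. Take $(\sigma_0,\sigma_1,\sigma_2,\sigma_3)=(1,m,\beta m,H)$ and
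$$C_{03}=2H,\qquad C_{13}=-\frac{2H(\ell+1)}m,\qquad C_{23}=\frac{2H\ell}{\beta m},\qquad C_{11}=\frac{\ell+1}{3q_1(1)}, \tag{3.7}$$
where $q_1(1)=3\ln2-2$. All other independent entries vanish.

The entry $C_{03}$ alone is the softened $\rho$ exchange of [3,4] with its scalars removed. The new ingredient is the negative entry $C_{13}$, so positivity has to be checked.

At the levels $1$ and $\beta m$, (3.5) has a single positive term.

At the level $m$, with $Y=H/m\ge4$, the weight is a positive multiple of
$$\frac{q_J(1)}{3q_1(1)}-2Y^2q_J(Y).$$
This is nonnegative by (A.4), using $1/(3q_1(1))>4$ when $J\ge2$.

At the level $H$ the weight is $2(2J+1)/H$ times
$$q_J(1/H)-q_J(m/H)-\ell\,\big[q_J(m/H)-q_J(\beta m/H)\big]. \tag{3.8}$$
This is nonnegative because $q_J$ is convex in $\ln y$ (Appendix A). That convexity is the source of the logarithm in both theorems.

Now let $H\to\infty$. We have $h(0)=1$, $h(1)=1-\ln2$ and $h(y)\sim1/(2y)$ at large $y$. The $\rho$ weight $6H^2q_1(H)$ tends to 1, and (3.6) gives
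$$c_{1,0}\to3-D,\qquad D=\frac{(3-\xi-3/\beta)\,\ell+3-\xi}{m}, \tag{3.9}$$
$$c_{2,0}\to1+O\Big(\frac{\ell+1}{m^2}\Big),\qquad 4c_{2,0}-c_{1,1}\to\zeta\,\frac{\ell+1}{m^2}, \tag{3.10}$$
where
$$\xi=\frac{1-\ln2}{9\ln2-6}=1.2875\ldots,\qquad \zeta=\frac{3-4\ln2}{9\ln2-6}=0.9542\ldots .$$

Thus $k\to4/(3-D)$. For $\beta=4$ we have $D\ge(0.69\ln m+1.71)/m$, which at $m=\mu$ is the lower bound in (3.1).

At finite $H$ these amplitudes still have higher spins at $\sigma=1$, with a total weight that tends to zero. Appendix B removes them exactly, at an arbitrarily small cost in $k$. This completes the proof of Theorem 1.

## 4. Four-derivative terms

Let $a$ and $b$ multiply the two four-derivative operators of [2], now with all resonances integrated out. Their contribution to $A$ is $16F_\pi^{-4}[a(t^2+u^2)+(b-a)s^2]$. Comparison with (2.1) gives
$$a=\frac{F_\pi^2}{32m_\rho^2}\,g_2',\qquad a+b=\frac{F_\pi^2}{32m_\rho^2}\,\Delta .$$
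The choice $b=-a$, made in [2] for the residual contact term, is the line $\Delta=0$. This is also the straight edge of the allowed region in [3], at whose end the kink sits.

Let $\Delta_{\min}(g_2)$ be the least value of $\Delta$ at given $g_2$ in the closure of the allowed region. This region is convex, since admissible spectra form a convex set.

**Theorem 2.** Every admissible spectrum satisfies, for every $\Lambda\ge1$,
$$T_1(1/\Lambda)\,g_2'\;\le\;4+\tfrac73\,\Lambda\Delta . \tag{4.1}$$
Moreover $\Delta_{\min}=0$ for $0\le g_2\le1/3$. As $\delta\to0^+$,
$$\Big(\frac{81}{28}+o(1)\Big)\frac{\delta^2}{\ln(1/\delta)}\;\le\;\Delta_{\min}\Big(\frac13+\delta\Big)\;\le\;\big(30+o(1)\big)\frac{\delta^2}{\ln(1/\delta)} . \tag{4.2}$$

The boundary leaves the straight edge exactly at $g_2=1/3$, as argued in [4]. It agrees with the continuation of that edge through second order, so the kink is not a corner.

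### 4.1 The excluded side

We first show that, for every $J$,
$$rT_J(r)\ge5/3\qquad(r\ge1). \tag{4.3}$$
For $r\ge2$ this follows from (2.16), and for $J=0$ it follows from $B_0>0$.

For $1\le r\le2$ and $J\ge1$, put $d=1+(r-1)v$ and split
$$W=\frac{2r}{d^2}+G,\qquad G=\frac{2r(2-r)v}{d^3}.$$
The first term has nonnegative partial waves, because $q_J'<0$. For the second,
$$|G'|=2r(2-r)\frac{|1-2(r-1)v|}{d^4}\le\frac{2r(2-r)}{d^4},\qquad \int_0^1\frac{v(1-v)}{d^4}\,dv=\frac1{6r^2}.$$
By (A.5), $rB_J\ge-(2-r)/3\ge-1/3$. This proves (4.3).

For $r\le1$, $W$ is increasing in $v$. Then (A.5) gives $B_J\ge B_1$ for all $J\ge1$.

For $r\le1$ and even $J$ we also have $B_J\ge0$. Indeed, the reflection $v\to1-v$ turns $W$ into $2r(2-v)[r+(1-r)v]^{-3}$, which is a product of functions with nonnegative partial waves.

Now recall that $\sigma T_J=\Lambda\,rT_J$, that $r\ge1/\Lambda$, and that $rT_1$ increases to $5/3$ at $r=1$. The estimates above give
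$$\sigma T_J\ge T_1(1/\Lambda)\quad(J\text{ odd}),\qquad \sigma T_J\ge\tfrac53\Lambda\quad(J\text{ even}).$$
Insert these in (2.8) and use (2.7):
$$1+\Lambda\Delta\ge\tfrac14\,T_1(1/\Lambda)\,g_2'+\tfrac5{12}\,\Lambda\Delta .$$
This is (4.1).

With $\alpha=T_1(1/\Lambda)$ and $g_2'=4g_2-\Delta$, (4.1) reads
$$\Delta\ge\frac{4(\alpha g_2-1)}{7\Lambda/3+\alpha}.$$
Take $g_2=1/3+\delta$ and $\Lambda=\frac{8}{9\delta}\ln(1/\delta)$. By (2.14), $\alpha g_2-1=(3/2+o(1))\delta$. The lower bound in (4.2) follows.

### 4.2 The allowed side

Use the amplitudes (3.7), taking first $H\to\infty$ and then $m$ large. By (3.9) and (3.10) their limit points have
$$\delta\sim\frac{(3-\xi-3/\beta)\,\ell}{9m},\qquad \Delta\sim\frac{\zeta\ell}{3m^2}.$$
Since $\ln(1/\delta)\sim\ln m=\ell\ln\beta$,
$$\frac{\Delta\ln(1/\delta)}{\delta^2}\to\frac{27\,\zeta\ln\beta}{(3-\xi-3/\beta)^2}.$$
For $\beta=10$ this is $29.7\ldots<30$. As $\delta$ depends continuously on $m$, every small $\delta>0$ occurs. This proves the upper bound in (4.2).

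The limit $m\to\infty$ gives the point $(g_2,\Delta)=(1/3,0)$, and a very heavy scalar gives $(0,0)$. Convexity supplies the segment between them, while (2.7) gives $\Delta\ge0$. This completes the proof of Theorem 2.

For comparison, keep only $C_{03}$ in (3.7) and leave $H$ finite. Then (3.6) gives $\Delta\sim8\delta/\ln(1/\delta)$. A logarithmically slow tangency is therefore already implicit in the two-mass amplitudes of [3,4]. Theorem 2 shows that they miss the true boundary by a full power of $\delta$.

## 5. Summary and discussion

The overcompensation by the $\rho$ observed in [2] forces new resonances to appear. For any $k>4/3$, mesons of spin at least two must lie below an explicit mass and must carry at least the coupling required by (3.3). The dependence of that mass on $k-4/3$ has been determined up to a constant factor. At the corresponding point of the chiral Lagrangian, the allowed region has a flat boundary with contact of order $\delta^2/\ln(1/\delta)$.

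Several questions remain.

*i.* The rates are optimal, but the constants are not determined. The two sides differ by a factor of about 24 in (3.2) and about 10 in (4.2). The gain over numerical methods lies near $k=4/3$, where they converge slowly. We do not claim an improvement at the physical $f_2$ mass.

*ii.* Our examples have infinitely many spins on a mass level, as the assumptions of [3,4] allow. Requiring finitely many spins per level leaves the exclusion bounds intact. We have not shown that the same rates are then attained.

*iii.* The cancellation proved here is enforced by positivity and Regge behavior at $N_c=\infty$. The finite-$N_c$ partial wave bound, which motivated the light scalar of [2], is a further condition that we have not used.

## Appendix A

The partial waves of a function $f$ on $[0,1]$ are $f_J=\int_0^1f(v)P_J(1-2v)\,dv$. Products of smooth functions with nonnegative partial waves again have this property, because $P_JP_{J'}$ has nonnegative Legendre coefficients.

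Rodrigues' formula gives, for $y>0$,
$$q_J(y)\equiv\int_0^1\frac{P_J(1-2v)}{y+v}\,dv=2Q_J(1+2y)=\int_0^1\frac{v^J(1-v)^J}{(y+v)^{J+1}}\,dv . \tag{A.1}$$
Hence $q_J>0$, $q_J'<0$ and $q_J''>0$. Legendre's equation is
$$\big(y(1+y)q_J'\big)'=Lq_J. \tag{A.2}$$
For $J\ge1$ it integrates to
$$-yq_J'(y)=\frac L{1+y}\int_y^\infty q_J . \tag{A.3}$$
The right side is decreasing, so $q_J$ is convex in $\ln y$.

Bounding the denominator in the last form of (A.1) gives $Y^2q_J(Y)\le4(2/Y)^{J-1}q_J(1)$. For $Y\ge4$ we thus have
$$Y^2q_J(Y)\le\frac8Y\,q_J(1)\quad(J\ge2),\qquad Y^2q_1(Y)\le\frac16, \tag{A.4}$$
the second bound being immediate from (A.1).

For $J\ge1$, integration by parts gives
$$f_J=-\int_0^1f'(v)\,v(1-v)\,\frac{P_J'(1-2v)}{P_J'(1)}\,dv . \tag{A.5}$$
The last factor has modulus at most 1, and equals 1 for $J=1$.

Appendix B needs two more estimates, valid for $J\ge1$, $0<y\le1$ and $0<\theta<1$:
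$$q_J(\theta y)\ge\tfrac14(1-\theta)^2Ly\;q_J(y),\qquad q_J(y)\ge\tfrac13\,e^{-4Ly}. \tag{A.6}$$
For the first, (A.3) gives $-q_J'(x)\ge L(y-x)q_J(y)/(2y)$ for $x\le y$, and we integrate this over $[\theta y,y]$. For the second, restrict the last integral in (A.1) to $1/(4J)\le v\le1/(2J)$. There $(1-v)^J\ge1/2$ and $(1+y/v)^{-J-1}\ge e^{-4Ly}$, while $\int dv/v=\ln2$.

## Appendix B

We modify (3.7) so that there is no state with $J\ge2$ below $\mu$. Fix $m>\mu$, $\beta=4$ and $\eta>0$.

**A completion of the $\rho$.** Put
$$\tau_j=j\mu,\qquad X_n(u)=\prod_{j=1}^n\frac{\tau_j-1}{\tau_j-u}.$$
Then $X_{n-1}-X_n=(1-u)X_n/(\tau_n-1)$, and $X_n\to0$ for ${\rm Re}\,u<1$. For an integer $N$ chosen below, define
$$\pi_0=\sum_{n=1}^N\frac{X_n}{\tau_n-1}=\frac{1-X_N}{1-u},\qquad \pi_n=\frac{X_{N+n}}{\tau_{N+n}-1}\quad(n\ge1).$$
These satisfy $\sum_{n\geq0}\pi_n=1/(1-u)$ for ${\rm Re}\,u<1$. Each $\pi_n$ is a positive combination of products of factors $1/(\tau_j-u)$, so it has nonnegative partial waves at every mass.

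Write $\pi_n=\sum_je_{nj}/(\tau_j-u)$. Take $H_0=H\ge\max(4\tau_N,16m)$. For $n\ge1$ take $H_n$ larger than both $4\tau_{N+n}$ and $2^nH(1+\sum_j\tau_j|e_{nj}|)$. Set
$$\epsilon_j=26\,\tau_j\sum_n|e_{nj}|/H_n,$$
so that $\sum_j\epsilon_j=O(1/H)$ at fixed $N$. With $\mathcal M_0$ from (2.4), define
$$\mathcal M_\rho=\mathcal M_0+2\sum_n\left[\frac{s^2\pi_n(u)}{H_n-s}+\frac{u^2\pi_n(s)}{H_n-u}\right]+\sum_j\epsilon_j\left[\frac{\tau_j^2}{(\tau_j-s)(\tau_j-u)}-1\right]. \tag{B.1}$$
The sums converge to a symmetric meromorphic function that vanishes at the origin.

Use $s^2/(H_n-s)=sH_n/(H_n-s)-s$. The terms $-2s\sum_n\pi_n(u)$ cancel the term $2s/(1-u)$ contained in $\mathcal M_0$. Hence, for ${\rm Re}\,u<1$,
$$\mathcal M_\rho(s,u)-\mathcal M_\rho(0,u)=\sum_\sigma\frac{sR_\sigma(u)}{\sigma-s},$$
with residues
$$R_1=1+2u,\qquad R_{H_n}=2H_n\pi_n(u),\qquad R_{\tau_j}=\frac{\epsilon_j\tau_j}{\tau_j-u}+\frac2{\tau_j}\sum_n\frac{e_{nj}u^2}{H_n-u}. \tag{B.2}$$

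The pole at $\sigma=1$ is now a pure vector of weight 1, and all other poles lie at $\sigma\ge\mu$. The residues $R_{H_n}$ have nonnegative partial waves.

At the level $\tau_j$, the $J$-th partial wave of $u^2/(H_n-u)$ has modulus at most $13\tau_j^2q_J(1)/H_n$. For $J\ge2$ this follows from (A.4). For $J=0,1$ it follows from $|u^2/(H_n-u)|\le\tau_j^2/H_n$ and $q_J(1)>1/13$. The first term of $R_{\tau_j}$ has partial waves $\epsilon_jq_J(1)$, and so dominates the second.

The spectrum is therefore positive, with total weight $3+O(1/H)$. Monotone convergence identifies its moments with the Taylor coefficients of (B.1).

Finally, $\mathcal M_\rho/s\to0$ along non-real rays. At fixed $u\le0$ this follows from (B.2) by dominated convergence. At fixed $t$, $\mathcal M_0$ and the last sum in (B.1) are bounded. The $n$-th term of the middle sum, divided by $s$, tends to zero and is bounded by a constant times $\sum_j|e_{nj}|/H_n$, which is summable in $n$.

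**The full amplitude.** Set $C_{03}=C_{30}=0$ in (3.7) and add $(1+\eta)\mathcal M_\rho$. Only the level $H$ with $J\ge1$ needs a new check. There the first term $q_J(1/H)$ of (3.8) is replaced by $(1+\eta)\hat\pi_J$, where
$$\hat\pi_J=H\int_0^1\pi_0(-Hv)P_J(1-2v)\,dv .$$
The two expressions for $\pi_0$ give
$$\hat\pi_J\ge q_J(\mu/H),\qquad \hat\pi_J\ge q_J(1/H)-\gamma_N,\qquad \gamma_N=\int_0^\infty\frac{X_N(-x)}{1+x}\,dx .$$
By dominated convergence $\gamma_N\to0$.

Put $y=m/H$, $\theta=\mu/m$ and $K=4(\ell+1)/(1-\theta)^2$. Choose $N$, independently of $H$, so that $(1+\eta)\gamma_N\le\eta e^{-4K}/3$. There are two cases.

- If $Ly\ge K$, the first bound in (A.6) gives $\hat\pi_J\ge(\ell+1)q_J(y)$. This covers the whole negative part of (3.8).
- If $Ly<K$, the second bound gives $q_J(1/H)\ge q_J(y)\ge e^{-4K}/3$. Then $(1+\eta)\hat\pi_J\ge q_J(1/H)$, and positivity follows from that of (3.8).

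After normalization the spectrum is admissible and has no state with $J\ge2$ below $\mu$. As $H\to\infty$,
$$k\to\frac{4(1+\eta)}{3(1+\eta)-D}.$$
Letting $\eta\to0$ and $m\to\mu$ proves the lower bound in (3.1).
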